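\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RE}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title{Spread-Free Approximate Nearest-Neighbor Search\\ for Line Segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $(1+\eps)$-approximate nearest-neighbor queries among $n$ disjoint line segments in $\RE^d$, where $d\ge3$ is constant. Abdelkader and Mount answered such queries with $O((n^2/\eps^d)\log(\Delta/\eps))$ storage, where $\Delta$ is the spread, and asked whether $O(n^2/\eps^{d/2})$ storage and $O(\log(n/\eps))$ query time are possible. We show that they are, and that the exponent $d/2$ can be lowered. We obtain query time $O(\log(n/\eps))$ with storage $O(n^2/\eps^{d/2-\kappa})$, where $\kappa=1/3$ works in every dimension and $\kappa=\sqrt{d/2}-O(1)$ works in high dimensions. The method also improves the $O(n/\eps^{d/2})$ bound for point sets. It treats segments as moving points, and follows them with frames that are replaced only when the local configuration changes shape.
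\end{abstract}

\section{Introduction}

Nearest-neighbor searching asks for a data structure that finds, among a fixed set of objects, one closest to a query point. For $n$ points in a space of constant dimension $d$, allowing a relative error $\eps$ permits logarithmic query time with storage linear in $n$. The remaining question is the dependence on $\eps$. Har-Peled's \emph{approximate Voronoi diagram} (AVD) has size roughly $n/\eps^d$ \cite{Har01}. Arya, da Fonseca, and Mount lowered the storage to $O(n/\eps^{d/2})$ \cite{AFM17}, which to our knowledge is still the best bound.

Here the objects form a set $S$ of $n$ pairwise disjoint line segments in $\RE^d$. A segment $s\in S$ is an \emph{$\eps$-ANN} of a point $q$ if $\dist(q,s)\le(1+\eps)\dist(q,S)$. We write $\delta_{\min}$ for the least distance between two segments, and $\Delta=\diam(S)/\delta_{\min}$ for the \emph{spread}. Segments are harder than points because every two of them can have a close encounter. For this reason an AVD may need $\Omega(n^2)$ cells, already in $\RE^3$ \cite{Har01,AM21}.

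Our main result is a structure whose size is quadratic in $n$ and independent of the spread, and whose exponent in $1/\eps$ is less than $d/2$. Define
\[
 \kappa_3=\frac12,\qquad
 \kappa_d=\max\left\{\frac{d}{2d+2},\ \sqrt{\frac{d-1}{2}}-3\right\}\quad(d\ge4).
\]

\begin{theorem}\label{thm:main}
Fix $d\ge3$ and $\kappa<\kappa_d$. For every set of $n$ disjoint line segments in $\RE^d$ and every $0<\eps\le1/2$, there is a data structure of size $O(n^2/\eps^{d/2-\kappa})$ that answers $\eps$-ANN queries in time $O(\log(n/\eps))$.
\end{theorem}

In $\RE^3$ the storage is thus $O(n^2/\eps^{1+\nu})$ for any constant $\nu>0$. The proof specializes to points.

\begin{corollary}\label{cor:points}
Fix $d\ge3$ and $\kappa<\max\{d/(2\lceil d/2\rceil),\ \sqrt{d/2}-2\}$. For $n$ points in $\RE^d$, $\eps$-ANN queries can be answered in time $O(\log(n/\eps))$ with storage $O(n/\eps^{d/2-\kappa})$.
\end{corollary}

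The closest earlier work is that of Abdelkader and Mount \cite{AM21}. Their structure has size $O((n^2/\eps^d)\log(\Delta/\eps))$ and query time $O(\log(\max(n,\Delta)/\eps))$, and we know of no later improvement. They left open whether size $O(n^2/\eps^{d/2})$ and query time $O(\log(n/\eps))$ can be achieved, which is the case $\kappa=0$ of Theorem~\ref{thm:main}. For infinite lines, Agarwal, Rubin, and Sharir \cite{ARS17} avoid the spread at the price of $n^2(\log n/\eps)^{O(1)}$ storage and polylogarithmic query time. Mahabadi \cite{Mah15} handles lines in high dimensions with larger polynomial storage.

Our structure has two stages. The first views one coordinate as time and maintains a kinetic analogue of a well-separated pair decomposition \cite{CK95}. Related kinetic structures have event bounds that depend on the spread \cite{GGN06} or exceed $n^2$ by a factor growing with $n$ \cite{RAKWZ15}. Ours has $O(n^2)$ events, because it ignores translation and dilation. We search it by sampling, as in skip quadtrees \cite{EGS08}. The second stage uses convexification \cite{AAFM19} and a hierarchy of Macbeath-like ellipsoids \cite{AFM17,AM18}. Counting such regions by primal and dual volume is due to Arya, Arya, da Fonseca, and Mount \cite{AAFM20}. Our addition is a count that is sensitive to the number of sites.

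We do not determine the optimal exponent. As evidence that $\sqrt d$ is the right order for the saving, we prove that AVDs with polyhedral cells of constant complexity need $\Omega(n^2/\eps^{d/2-2\sqrt d})$ cells. Our structure is not itself a single AVD, so this is not a lower bound for it.

We work in the real RAM and do not analyze preprocessing time. Randomness is used only to prove existence, and query times are worst case. We write $A\lesssim B$ for $A=O(B)$, and $A\approx B$ when both directions hold. Constants may depend on $d$ and $\kappa$. It suffices to achieve error $O(\eps)$ for sufficiently small $\eps$.

Section~\ref{sec:env} treats envelopes of affine functions, and Section~\ref{sec:frames} introduces frames. Section~\ref{sec:ds} describes the data structure, and Section~\ref{sec:storage} proves the counting lemmas behind its storage bound. The lower bound is in Appendix~\ref{sec:lower}.

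\section{Anisotropic Covers for Envelopes}\label{sec:env}

Let $\ell_1,\dots,\ell_M$ be affine functions on $\RE^d$ whose gradients $a_i$ lie in the unit ball $B$. Let $g=\max_i\ell_i$ and $\alpha_d=d/2-\sqrt{d/2}+2$. This section proves the following lemma. By scaling, it applies to any bounded domain and bounded gradients.

\begin{lemma}\label{lem:env}
There is a structure that, given $z\in B$, returns in time $O(\log(1/\eps))$ an index $i$ with $\ell_i(z)\ge g(z)-\eps$. Its size is $O(\min\{\eps^{-d/2},\ M\eps^{-\alpha_d}\log^d(1/\eps)\})$.
\end{lemma}

The first bound is known \cite{AFM17,AAFM19}. The second is the source of the $\sqrt d$ saving.

\subsection{Local Norms and Ellipsoids}

Let $s_i(z)=g(z)-\ell_i(z)$, and let $o=o(z)$ be the least index with $s_o(z)=0$. For $0<\delta\le1$ define
\[
 \|u\|_{z,\delta}=\max\left\{|u|,\ \max_i\frac{|\ip{a_i-a_o}{u}|}{\delta+s_i(z)}\right\}.
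\]
Halving $\delta$ changes this norm by a factor of at most $2$. The norm also varies slowly with $z$.

\begin{lemma}\label{lem:slow}
If $\|z'-z\|_{z,\delta}\le1/4$, then $s_{o(z)}(z')\le\delta/4$, and the norms at $z$ and $z'$ agree within a factor of $6$.
\end{lemma}

\begin{proof}
Put $u=z'-z$, $o=o(z)$, and $o'=o(z')$. For each $i$ we have $\ell_i(z')-\ell_o(z')=-s_i(z)+\ip{a_i-a_o}{u}\le\delta/4$, which is the first claim. Since $s_i(z')=s_o(z')+s_i(z)-\ip{a_i-a_o}{u}$, the ratio $(\delta+s_i(z'))/(\delta+s_i(z))$ lies in $[1/2,3/2]$. In particular $\delta+s_{o'}(z)\le2\delta$. For any vector $w$, writing $a_i-a_{o'}=(a_i-a_o)-(a_{o'}-a_o)$ gives
\[
 |\ip{a_i-a_{o'}}{w}|\le3(\delta+s_i(z))\|w\|_{z,\delta}\le6(\delta+s_i(z'))\|w\|_{z,\delta}.
\]
In the same way, $|\ip{a_i-a_o}{w}|\le3(\delta+s_i(z))\|w\|_{z',\delta}$.
\end{proof}

The structure has levels $\delta=1,1/2,1/4,\dots$, ending at the first value that is at most $\eps$. Put $c_0=1/(148\sqrt d)$. At level $\delta$, choose a maximal set $Z_\delta\subset B$ whose balls of radius $c_0$, each taken in the norm at its center, are disjoint. By Lemma~\ref{lem:slow}, the concentric balls of radius $37c_0$ cover $B$. By John's theorem, each of these lies in an ellipsoid contained in the concentric ball of radius $1/4$.

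Link each ellipsoid to those of the next level that meet it. Linked ellipsoids have comparable norms, so by packing there are $O(1)$ links out of each. There are also $O(1)$ ellipsoids at the top level. A query descends through ellipsoids containing it and returns $o(z_0)$, where $z_0$ is the last center. This answer is correct by Lemma~\ref{lem:slow}.

\subsection{Counting the Ellipsoids}

Lemma~\ref{lem:env} follows by summing the next bound over the levels.

\begin{lemma}
For $\delta\le1/2$, we have $|Z_\delta|\lesssim\min\{\delta^{-d/2},\ M\delta^{-\alpha_d}\log^d(1/\delta)\}$.
\end{lemma}

\begin{proof}
\emph{Reduction to an integral.} The \emph{generators} at $z$ are the vectors $v_i=\delta(a_i-a_o)/(\delta+s_i(z))$, together with $\delta$ times the $d$ coordinate vectors. Thus $\|u\|_{z,\delta}\approx\max_v|\ip vu|/\delta$, where $v$ ranges over the generators. Select $d$ generators greedily, each farthest from the span of the previous ones. Let $h_1\ge\dots\ge h_d$ be these distances, and let $f_1,\dots,f_d$ be the Gram--Schmidt basis. Then $\delta/\sqrt d\le h_r\le2$, and every generator satisfies $|\ip v{f_r}|\le h_r$. So the unit ball at $z$ has volume $\gtrsim\prod_r\delta/h_r$. Disjointness and Lemma~\ref{lem:slow} give
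\begin{equation}\label{eq:int}
 |Z_\delta|\lesssim\int_{2B}\prod_r\frac{h_r(z)}{\delta}\,dz .
\end{equation}

\emph{A gradient map.} We use the logarithmic Laplace transform, a device familiar from convex geometry \cite{Kla06}. For $p$ in $A=\conv\{a_i\}$, let $\Gamma_z(p)$ be the minimum of $\sum_i\pi_is_i(z)$ over probability vectors $\pi$ with $\sum_i\pi_ia_i=p$. This function of $p$ is convex and nonnegative, and it vanishes at $a_o$. Moreover, $\Gamma_z(p)-\Gamma_0(p)+\ip pz$ does not depend on $p$.

Give $A$ the probability density proportional to $e^{-\Gamma_z/\delta}$, with respect to volume in its affine hull. Define $\Psi(z)=\mathbb E[p]+\delta z$. Differentiating gives $D\Psi=\operatorname{Cov}(p)/\delta+\delta I$. This matrix is positive definite, so both $\Psi$ and $z\mapsto z+\Psi(z)$ are injective. Both maps send $2B$ into a bounded set.

The convex set $C=\{\Gamma_z\le\delta\}$ contains $a_o$ and every $a_o+v_i$. For $t\ge1$, the set $\{\Gamma_z\le t\delta\}$ lies in the $t$-fold dilate of $C$ about $a_o$. Hence the density is $\gtrsim1/\vol C$ on $C$, and $\mathbb E[\Gamma_z]\lesssim\delta$. A linear function on a convex body has variance, under the uniform distribution, comparable to the square of its range. It follows that $D\Psi\succeq c\,vv^{\mathsf T}/\delta$ for every generator $v$, with a constant $c>0$.

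In the basis $(f_r)$, the matrix of selected generators is $\operatorname{diag}(h_r)$ times a unit triangular matrix with entries in $[-1,1]$. That factor has bounded inverse. Therefore
\begin{equation}\label{eq:jac}
 \det D\Psi\gtrsim\prod_r\frac{h_r^2}{\delta},\qquad
 \det(I+D\Psi)\gtrsim\prod_r\Bigl(1+\frac{h_r^2}{\delta}\Bigr).
\end{equation}
Also, $p-a_o=\sum_i\pi_i(1+s_i(z)/\delta)v_i$ for the minimizing $\pi$. Taking expectations gives
\begin{equation}\label{eq:box}
 |\ip{\Psi(z)-a_o}{f_r}|\lesssim h_r\qquad(1\le r\le d).
\end{equation}

\emph{Two volume bounds.} The integral of $\det(I+D\Psi)$ over $2B$ is $O(1)$. Since $h/\delta\le\delta^{-1/2}(1+h^2/\delta)$, the bound $|Z_\delta|\lesssim\delta^{-d/2}$ follows from \eqref{eq:int} and \eqref{eq:jac}.

For the other bound, split $2B$ into $O(\log^d(1/\delta))$ classes by rounding the $h_r$ to powers of two. Fix a class. Write its rounded values as $\delta^{1/2-\gamma_r}$, where $\gamma_1\ge\dots\ge\gamma_d$. Put $L=\sum_r|\gamma_r|$ and $M=\delta^{-\mu}$, and let $W$ be the contribution of the class to \eqref{eq:int}. The second inequality of \eqref{eq:jac} gives
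\[
 W\lesssim\prod_r\frac{h_r/\delta}{1+h_r^2/\delta}\lesssim\delta^{-d/2+L}.
\]
Next fix $0\le j<d$. Split the class into $O(M^{j+1})$ parts according to $o$ and the indices of the first $j$ selected generators. These data determine $a_o$ and $f_1,\dots,f_j$. By \eqref{eq:box}, $\Psi$ maps each part into a set of volume $O(h_1\cdots h_j\,h_{j+1}^{d-j})$. The first inequality of \eqref{eq:jac} now gives
\[
 W\lesssim M^{j+1}\prod_{r>j}\frac{h_{j+1}}{h_r}\lesssim\delta^{-((j+1)\mu+d\gamma_{j+1}^++L)},
\]
where $x^+=\max(x,0)$.

\emph{Comparing the exponents.} Write the best of these $d+1$ bounds as $W\lesssim M\delta^{-(d/2-T)}$. Then
\[
 T\ge L+\mu,\qquad d\gamma_{j+1}^+\ge G-j\mu\quad(0\le j<d),\qquad\text{where }G=d/2-T-L\ge d/2-2T .
\]
Suppose that $T<\sqrt{d/2}-2$. Then $d>8$ and $G>0$. Summing over $j$ gives $dL\ge\int_0^d(G-x\mu)^+dx$. If $G\le d\mu$, then $L\mu\ge G^2/(2d)$, so $T\ge2\sqrt{L\mu}\ge G\sqrt{2/d}$. Otherwise $T\ge L\ge G/2\ge G\sqrt{2/d}$. In both cases $T\ge\sqrt{d/2}-2T\sqrt{2/d}>\sqrt{d/2}-2$, a contradiction. Hence $W\lesssim M\delta^{-\alpha_d}$.
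\end{proof}

\section{Frames of Moving Points}\label{sec:frames}

\subsection{Segments as Trajectories}

Divide $S$ into $d$ groups according to the coordinate in which a segment's direction is largest in absolute value. We search each group separately and return the best answer. So assume that this coordinate is always the first, and call it \emph{time}. If the time $t=q_1$ of a query is more than $\diam(S)/\eps$ outside the time range of $S$, then every segment is an $\eps$-ANN. We may therefore assume that $t$ lies in a bounded interval $[t_-,t_+]$.

Each segment gives three \emph{trajectories}, defined for $t\ge t_-$. Two are \emph{anchors}, which rest at its endpoints. The third is its \emph{runner}, the point of the segment whose first coordinate is closest to $t$. A runner has at most three affine pieces and speed at most $\sqrt d$.

Let $X$ be the set of all $N=3n$ trajectories. To prevent collisions, give the $i$th trajectory an extra coordinate $i\xi$, and give the query the extra coordinate $0$. Here $N\xi$ is a sufficiently small constant times $\delta_{\min}$. No bound will depend on $\xi$.

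Put $r=\dist(q,S)$, and let $r_X$ be the distance from $q$ to the nearest trajectory at time $q_1$. Clearly $r\le r_X$. The point of $S$ nearest to $q$ is visited by its runner at a time within $r$ of $q_1$. Hence
\begin{equation}\label{eq:runner}
 \text{at time $q_1$, the runner of a nearest segment is within $(1+\sqrt d)r+N\xi$ of $q$.}
\end{equation}

\subsection{Net-Like Properties of Frames}

Fix the constants
\[
 \beta=3+2\sqrt d,\qquad K=40(\beta+1),\qquad\theta=\frac1{200(\beta+1)},\qquad\delta_0=\frac\theta4 .
\]
A \emph{frame} is an ordered pair $(a,b)$ of distinct trajectories, its \emph{ends}, together with a time of \emph{birth}. Its \emph{origin} is $a(t)$ and its \emph{radius} is $\rho(t)=|b(t)-a(t)|$. The \emph{normalized position} of a trajectory $l$ is $y_l(t)=(l(t)-a(t))/\rho(t)$. The \emph{life} of the frame is the longest interval $I=[t_0,t_1)$, starting at its birth, on which it is \emph{steady}:
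\[
 \text{for all $l$ and all $t,t'\in I$,}\qquad|y_l(t)|\le K\ \Longrightarrow\ |y_l(t)-y_l(t')|\le\delta_0 .
\]
If $t_1<\infty$, the frame \emph{dies} at $t_1$. Its \emph{crowd} is the set of trajectories with $|y_l(t_0)|\le K$.

We have $|y_l'|\lesssim1/\rho$ whenever $|y_l|\le K+1$. A frame that dies therefore has $\int_Idt/\rho\gtrsim1$. Since $\rho$ is $O(1)$-Lipschitz, every frame satisfies
\begin{equation}\label{eq:life}
 |I|\gtrsim\sup_I\rho\ge\xi .
\end{equation}

A frame $(a,b)$ \emph{$c$-matches} a pair $(a',b')$ at a given time if $|a-a'|\le c\rho$ and $|b-b'|\le c\rho$. We keep every ordered pair of distinct trajectories \emph{assigned} to a living frame. At time $t_-$, and whenever frames die, we process the unassigned pairs one at a time. If a living frame $\frac1{10}$-matches the pair, we assign the pair to it. Otherwise the pair is born as a new frame and assigned to itself. By \eqref{eq:life} this process is well defined. Its output is the set of \emph{frames of $X$}. The same construction applies to any subset of $X$.

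Call a multiset of point pairs \emph{sparse} if, for every $x>0$, each ball of radius $x$ contains the first point of only $O(1)$ pairs with length in $[x,2x]$.

\begin{lemma}\label{lem:net}
At every time, each pair is $\frac15$-matched by the frame to which it is assigned, and the living frames are sparse.
\end{lemma}

\begin{proof}
The first claim follows from steadiness. Of two living frames, the later one was not $\frac1{10}$-matched by the earlier one when it was created. By steadiness it is not $\frac1{20}$-matched now. Sparsity follows by packing.
\end{proof}

Note that a pair that is $\frac15$-matched by a frame has length between $0.6\rho$ and $1.4\rho$.

\section{The ANN Data Structure}\label{sec:ds}

A query first locates a frame at its own position and scale. It then searches a local structure attached to that frame. The storage analysis uses Lemmas~\ref{lem:frames} and~\ref{lem:reps}, which are proved in Section~\ref{sec:storage}.

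\subsection{Locating a Frame}

\begin{lemma}\label{lem:locate}
There is a structure of size $O(N^2)$ that, given $q$, returns in time $O(\log N)$ either a trajectory that is the only one within $\beta r_X$ of $q$, or a frame of $X$ that is alive at time $q_1$ and satisfies, at that time:
\begin{enumerate}
\item[(a)] every trajectory within $\beta r_X$ of $q$ has $|y_l|\le K-3$;
\item[(b)] $r_X\ge\theta\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Pointers.} At the birth of a frame $u$, choose among the trajectories with $|y_l|\le K-1$ a maximal set whose normalized positions are $\theta$-separated. These $O(1)$ trajectories are the \emph{portals} of $u$. The \emph{cluster} of a portal is the set of trajectories whose normalized positions are at that moment within $1/40$ of the portal's.

For each cluster $A$ with $|A|\ge2$, the frame $u$ points to the frame $v$ to which a farthest pair of $A$ is assigned. This pointer is set at the birth of $u$ and reset whenever $v$ dies. By the steadiness of $u$ and $v$, at all times
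\begin{equation}\label{eq:ptr}
 \text{$A$ lies within $2\rho_v$ of the origin of $v$,}\qquad\text{and}\qquad\rho_v\le\rho_u/10 .
\end{equation}
A \emph{root} has a single cluster containing all trajectories, and a pointer of the same kind.

Only $O(1)$ pointers enter $v$ at any time. Suppose that $u$ and $u'$ both point to $v$. The ends of $u$ are then within $(K+2)\rho_u$ of the relevant portal of $u'$. If $\rho_u/\rho_{u'}$ were below a small constant, both ends would belong to that portal's cluster. Then \eqref{eq:ptr} would give $\rho_u\le4\rho_v$, which is false. So all frames pointing to $v$ have comparable radii and lie near $v$, and sparsity applies.

\emph{Descent.} The search maintains that $q$ is within $30\rho_u$ of the origin of the current frame $u$. If no portal is within $3\theta\rho_u$ of $q$, it stops and outputs $u$. In this case no trajectory is within $\theta\rho_u$ of $q$, and $r_X\le30\rho_u$, so (a) and (b) hold.

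Otherwise it takes such a portal. By steadiness and the choice of $\theta$, the portal's cluster $A$ contains every trajectory within $3\beta\theta\rho_u\ge\beta r_X$ of $q$. If $|A|=1$, it outputs this trajectory. If not, let $v$ be the frame that $A$ points to. If $q$ is within $20\rho_v$ of the origin of $v$, the search \emph{moves} to $v$. Otherwise it stops and outputs $v$, and (a) and (b) follow from \eqref{eq:ptr}. At the root, the single cluster is always taken.

We record one property of the frame $u$ that is current when the descent stops:
\begin{equation}\label{eq:stop}
 \text{no two trajectories are at distances $x_1,x_2$ from $q$ with $2x_1\le x_2\le\theta\rho_u$.}
\end{equation}
Indeed, two such trajectories would both lie in the chosen cluster $A$. Then $x_1\le\diam A\le4\rho_v$, so $q$ would be within $6\rho_v$ of the origin of $v$, and the search would move. If the descent stops at the root, \eqref{eq:stop} holds with $\rho_u=\infty$.

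\emph{Levels.} Let $h=\lceil2\log_2N\rceil$ and $X_h=X$. Form $X_{j-1}$ by keeping each member of $X_j$ independently with probability $1/2$. Build the frames and pointers for each $X_j$ with at least two members.

Link a frame $u$ of $X_{j-1}$ to a frame $w$ of $X_j$, throughout their common life, if at some time of that life they $\frac15$-match a common pair. By the steadiness of $w$, the two frames have comparable radii and lie near each other throughout. So each frame has $O(1)$ links at any time.

The search runs the descent on the levels in increasing order, and uses only the output of the last level. It remembers, as a \emph{witness}, the ends of the last frame to which it moved. It begins a new level at a linked frame that $\frac15$-matches the witness, which exists by Lemma~\ref{lem:net}. Then $q$ is within $(20\cdot1.4+0.2)\rho<30\rho$ of the new origin, as required. If there is no witness yet, it begins at the root.

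\emph{Size.} At each time we have a pointer structure with bounded in-degree and out-degree. Each birth or death changes $O(1)$ pointers. By Lemma~\ref{lem:frames}, the total number of changes is $O(\sum_j|X_j|^2)$, which has expectation $O(N^2)$. Such a structure can be made partially persistent with $O(1)$ amortized space per change and $O(1)$ worst-case time per access step \cite{DSST89}. A binary search finds the version for time $q_1$.

\emph{Time.} Fix $q$. Define a chain in $X_j$ by starting at the nearest trajectory and repeatedly taking the nearest remaining one that is at least twice as far from $q$. Let $Y_j$ be the position in the chain of the second member that belongs to $X_{j-1}$, or one more than the length of the chain if there is none. Given $X_j,\dots,X_h$, the variable $Y_j$ is dominated by a sum of two independent geometric variables.

Suppose that level $j-1$ stops at $u$ and that level $j$ makes $s$ moves. The radii of the frames reached start at $O(\rho_u)$ and fall by a factor of at least $10$ per move. Each such frame $v$ has an end at distance between $\rho_v/2$ and $21\rho_v$ from $q$. So the chain has at least $s/2-O(1)$ members within $\theta\rho_u$ of $q$. By \eqref{eq:stop}, at most one of them is in $X_{j-1}$. Hence $s\le2Y_j+O(1)$.

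By an exponential moment bound, $\sum_jY_j=O(\log N)$ except with probability $N^{-C}$, for any desired constant $C$. The chains depend on $q$ only through the signs of $O(N^2)$ polynomials of bounded degree, so there are $N^{O(1)}$ cases. Thus with positive probability $X_0$ is empty, the size is $O(N^2)$, and every query takes $O(\log N)$ time.
\end{proof}

\subsection{Searching Within a Frame}

A frame is \emph{trivial} if its crowd comes from a single segment. If Lemma~\ref{lem:locate} returns a trajectory or a trivial frame, we report the corresponding segment. This is correct because some trajectory of a nearest segment is within $\beta r_X$ of $q$. When $r_X\ge N\xi$, this follows from \eqref{eq:runner}. When $r_X<N\xi<\delta_{\min}/2$, the nearest trajectory belongs to the nearest segment.

Now let the output be a nontrivial frame $u$ with life $I$. Then $\rho\ge\delta_{\min}/(2K+2)$ on $I$, so the choice of $\xi$ gives $N\xi\le\theta\rho/2$. By (b) and \eqref{eq:runner}, at the time of the query we have $\rho\lesssim r_X\approx r$.

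Let $S_u$ be the set of segments whose runners have $|y_l|\le K-2$ at the birth of $u$. By (a), it contains a nearest segment. An endpoint of $s\in S_u$ is \emph{present} if its anchor is in the crowd. By steadiness, the runner of $s$ does not touch an absent endpoint during $I$. Call $s$ \emph{free} if both of its endpoints are absent, in which case its runner is affine on $I$. Let the \emph{extension} $\bar s$ be the segment, ray, or line obtained by prolonging $s$ beyond each absent endpoint.

\begin{lemma}\label{lem:ext}
If $s\in S_u$ and $\dist(q,\bar s)\le2r$, then $\dist(q,s)=\dist(q,\bar s)$.
\end{lemma}

\begin{proof}
Otherwise the point $p\in\bar s$ nearest to $q$ lies beyond an absent endpoint $e$. Then $e_1$ lies between $q_1$ and $p_1$, so $|p-e|\le2\sqrt d\,r$. The anchor at $e$ is therefore within $2(1+\sqrt d)r+N\xi\le\beta r_X$ of $q$. By (a) it is present, a contradiction.
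\end{proof}

\paragraph{Normalization.} The maximum norm of $b(t)-a(t)$ has $O(1)$ affine pieces. So $I\cap[t_-,t_+]$ is covered by $O(1)$ closed intervals $J$, each with an affine function $\hat\rho\approx\rho$. We may assume that $|J|\gtrsim\max_J\hat\rho$: by \eqref{eq:life}, a shorter interval can be enlarged within the closure of $I$ to one on which $\rho$ is within a constant factor of a constant. Fix $J=[t',t'']$ containing the time of the query.

From here on we drop the extra coordinate. Let $c(t)$ be the runner of a free segment if there is one, and a present endpoint otherwise. Thus $c$ is affine on $J$, and $|q-c(q_1)|\lesssim r$. Introduce the projective coordinates
\[
 \tau=\frac{(t-t')/\hat\rho(t)}{(t''-t')/\hat\rho(t'')}\in[0,1],\qquad y=\frac{q-c(t)}{\hat\rho(t)} .
\]
Every affine function of $t$ is a linear combination of $\hat\rho$ and $t-t'$, so dividing it by $\hat\rho$ gives an affine function of $\tau$. Consequently, the normalized positions of present endpoints and of free runners are bounded affine functions of $\tau$. Also, $y_1$ is an affine function of $\tau$.

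\paragraph{Representatives.} Let $Q\subseteq S_u$ consist of all segments that are not free, together with a maximal set of free segments whose normalized runners are $\eps$-separated in the supremum norm on $[0,1]$. Write $k=k(u,J)=|Q|$.

The runner of an omitted segment stays within $\eps\hat\rho$ of the runner of some member of $Q$. Since $|J|\gtrsim\max_J\hat\rho$, their velocities differ by $O(\eps)$. So the distances from $q$ to their two lines differ by $O(\eps r)$. Hence $\min_{s\in Q}\dist(q,\bar s)\le(1+O(\eps))r$. By Lemma~\ref{lem:ext}, it remains to minimize $\dist(q,\bar s)$ over $Q$ up to an error of $O(\eps r)$.

We will use an exact structure when $k$ is small.

\begin{lemma}\label{lem:exact}
For every $\nu>0$, exact nearest-neighbor queries among $k$ segments, rays, or lines can be answered in time $O(\log k)$ with storage $O(k^{d+1+\nu})$. For $d=3$, storage $O(k^{3+\nu})$ suffices.
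\end{lemma}

\begin{proof}
Agarwal, Aronov, Ezra, and Zahl \cite{AAEZ21} preprocess $M$ weighted semialgebraic sets of constant complexity in $\RE^d$ into a structure of size $O(M^{d+\nu})$ that returns, in time $O(\log M)$, the total weight of the sets containing a query point. Only $O(M^d)$ subfamilies occur as the sets containing a point. Random integer weights of $O(\log M)$ bits give these subfamilies distinct totals. So within the same bounds we can find a table entry for the subfamily. Applied to all pairwise comparisons of distances, this gives a \emph{crude} nearest-neighbor structure of size $O(k^{2d+1})$.

Take nested random samples $R_1\subset\dots\subset R_C$ of sizes about $k^{i/C}$, where $C$ is a large constant and $R_C$ is the whole set. By the standard sampling bound for range spaces of bounded VC-dimension, we may assume that for every $q$ only $O(k^{1/C}\log k)$ members of $R_{i+1}$ are strictly closer than the nearest member of $R_i$. For each $s\in R_i$, preprocess the sets $\{q:\dist(q,s')<\dist(q,s)\}$ for $s'\in R_{i+1}$. Attach a crude structure to each table entry whose subfamily is that small. A query starts with a crude structure for $R_1$ and advances through the $C$ samples. The storage is $k^{d+1+\nu+O(d/C)}$, and we rescale $\nu$.

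For $d=3$, Agarwal, Ezra, and Sharir \cite{AES24} show that the minimization diagram of $k$ trivariate semialgebraic functions of constant complexity splits into $O(k^{3+\nu})$ cells of constant complexity. Clarkson's recursion on samples of constant size \cite{Cla88} turns this into the stated structure, as noted for lines in \cite{AES24}.
\end{proof}

\begin{lemma}\label{lem:local}
For every $\kappa<\kappa_d$, the minimization over $Q$ can be done in time $O(\log(n/\eps))$ with storage $O(k/\eps^{d/2-\kappa})$.
\end{lemma}

\begin{proof}
We first reduce to a bounded domain. If $|y|\le1/\eps$, let $R$ be the least power of two that is at least $\max(1,|y|)$, and divide all normalized coordinates by $R$. Write $\hat y=y/R$. The point $(\tau,\hat y_1)$ lies on a fixed segment in $[0,1]\times[-1,1]$, which we parametrize affinely by $z_1\in[0,1]$. Put $z_i=\hat y_i$ for $i\ge2$. Let $F_s(z)$ be the squared distance from $\hat y$ to the rescaled extension of $s$. Since $R\hat\rho\lesssim r$, it suffices to minimize $F_s(z)$ up to additive error $O(\eps)$.

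If $|y|>1/\eps$, replace each extension by a point, ray, or line at $c(t)$ with the same unbounded directions. This changes distances by $O(\hat\rho)=O(\eps r)$. The problem is then invariant under scaling about $c(t)$, and we put $z=\hat y=y/|y|$.

There are $O(\log(1/\eps))$ cases in all. In each of them, $F_s(z)$ is a minimum of quadratics $|\hat y-x(\tau)|^2$, where $x$ is an affine path of bounded speed. The functions $F_s$, and the quadratics that attain these minima, are $O(1)$-Lipschitz on the domain. We give two structures for each case.

\emph{Convexification.} At each point $z_0$ of an $\eps$-grid, take a segment $s$ and a quadratic $p$ attaining $\min_sF_s(z_0)$. For a large constant $C$, the function $C|z|^2-p(z)$ is convex. Label its tangent plane at $z_0$ with $s$. This plane lies below $C|z|^2-F_s(z)$ everywhere. At points within $O(\eps)$ of $z_0$, it is within $O(\eps)$ of $C|z|^2-\min_sF_s(z)$. Lemma~\ref{lem:env}, applied to these planes, solves the problem with storage $O(\eps^{-d/2})$.

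\emph{Slicing.} Round $z_1$ to a multiple of $\eps$. For each of the $O(1/\eps)$ values, the rescaled extensions are fixed. Sample their parts within a large constant distance of the origin at spacing $\sqrt\eps$, including their endpoints. By the Pythagorean theorem, this changes squared distances by at most $\eps$. For each of the $O(k/\sqrt\eps)$ samples $x$, the function $|\hat y|^2-|\hat y-x|^2$ is affine in the $d-1$ remaining variables. By Lemma~\ref{lem:env} in dimension $d-1$, the storage is $k\eps^{-3/2-\alpha_{d-1}}\log^{O(1)}(1/\eps)$. Here
\[
 3/2+\alpha_{d-1}=d/2-\bigl(\sqrt{(d-1)/2}-3\bigr).
\]

Finally, let $k^\chi$ be the storage bound of Lemma~\ref{lem:exact}. The smaller of that structure and the convexified one has size
\[
 O\bigl(\min\{k^\chi,\ \eps^{-d/2}\log(1/\eps)\}\bigr)=O\bigl(k\,\eps^{-d/2+d/(2\chi)}\log(1/\eps)\bigr).
\]
We use whichever of the three structures is smallest. The strict inequality $\kappa<\kappa_d$ absorbs $\nu$ and the logarithms.
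\end{proof}

Lemma~\ref{lem:reps} states that $\sum_{u,J}k(u,J)=O(N^2\log^2(1/\eps))$. Combining it with Lemma~\ref{lem:locate}, and with Lemma~\ref{lem:local} for a value between $\kappa$ and $\kappa_d$, proves Theorem~\ref{thm:main}.

\section{Storage Bounds for Frames}\label{sec:storage}

We show that the total change of shape, summed over all frames and all time, is $O(N^2)$. The proof charges each frame to nearby trajectories, and then bounds the change that one trajectory can observe.

\subsection{Charging Pairs to Points}

Let $\mathcal W$ be a sparse multiset of pairs from a set of $N$ points in constant dimension. For a pair $w$ of length $\rho_w$, consider the two sets of points within $\rho_w/3$ of its ends. Call the smaller set \emph{light} and the other \emph{heavy}, breaking ties arbitrarily. We say that $w$ \emph{charges} $(m,i)$, for an integer $i\ge0$, if its light set has at least $2^i$ points and $m$ is among the $2^i$ points nearest to the light end. Let $r_i(m)$ be the radius of the smallest ball centered at $m$ that contains $2^{i+1}$ points.

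\begin{lemma}\label{lem:charge}
If $w$ charges $(m,i)$, then $r_i(m)\le2\rho_w$. For every $\omega\colon\mathcal W\to[0,\infty)$,
\[
 \sum_w\omega(w)\lesssim\sum_m\sum_i2^{-i}\max_{w\text{ charges }(m,i)}\bigl(r_i(m)/\rho_w\bigr)^{1/2}\omega(w).
\]
In particular, $|\mathcal W|=O(N)$.
\end{lemma}

\begin{proof}
The light and heavy sets lie within $2\rho_w$ of $m$, which gives the first claim. Let $x_i$ be the distance from the light end to its $2^i$th nearest point, so that $x_0=0$. Each of the $2^i$ points $m$ charged at level $i$ has $r_i(m)\ge x_{i+1}-x_i$. By telescoping, the sum of $2^{-i}r_i(m)/\rho_w$ over the charges of $w$ is at least $1/3$.

For fixed $(m,i)$, the charging pairs have $\rho_w\ge r_i(m)/2$ and lie within $O(\rho_w)$ of $m$. By sparsity, the sum of $(r_i(m)/\rho_w)^{1/2}$ over them is $O(1)$. Multiply the telescoping bound by $\omega(w)$, sum over $w$, and exchange the sums. The last claim is the case $\omega=1$.
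\end{proof}

\subsection{The Total Change of Shape}

Fix a trajectory $m$. For $l\ne m$, put $P_l=l-m$ and $\lambda_l=(\log|P_l|)'$. For a set $R$ of trajectories other than $m$, and for $0<c\le1$, define
\[
 G_R(t)=\max_{f,l\in R}\left(\frac{\min_{j\in R}|P_j|^2}{|P_f|\,|P_l|}\right)^{c}|\lambda_f-\lambda_l| ,
\]
with $G_\emptyset=0$.

\begin{lemma}\label{lem:view}
$\int G_R\,dt=O(|R|/c)$.
\end{lemma}

\begin{proof}
On each affine piece, $|P_l(t)|$ is either constant or proportional to $|t-z|$ for a complex number $z$ in the upper half-plane, its \emph{root}. (The extra coordinate keeps roots off the real axis.) There are $O(|R|)$ roots in all, and we may assume that there is at least one. Let $D(t)$ be the distance from $t$ to the nearest root. Then $G_R\le2/D$.

Call $t$ \emph{thick} if two roots within $4D(t)$ of $t$ are at least $D(t)/4$ apart. Consider a set of thick times whose intervals $t\pm D(t)/10$ are disjoint. The associated pairs of roots are sparse, so by Lemma~\ref{lem:charge} the set has $O(|R|)$ members. Take a maximal such set. Since $D$ is $1$-Lipschitz, the intervals $t\pm D(t)/2$ cover all thick times. Each contributes $O(1)$ to the integral.

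Remove these intervals and all breakpoints of the $P_l$. There remain $O(|R|)$ intervals, and we show that each such interval $J$ contributes $O(1/c)$. For $t\in J$, no root has distance from $t$ in $(5D/4,4D]$. By continuity, the set $Z$ of roots within $4D(t)$ of $t$ is the same throughout $J$. Fix $z_0\in Z$ and put $x(t)=|t-z_0|$. Then $x\in[D,5D/4]$ and $x\ge4\diam Z$.

Call $l$ \emph{near} if its root on $J$ is in $Z$, and \emph{far} otherwise. For near $l$, we have $|\lambda_l-(\log x)'|\lesssim\diam Z/x^2$, whose integral is $O(1)$. For far $l$, either $\lambda_l=0$, or its root $z$ satisfies $|z-z_0|\ge2x(t)$ for all $t\in J$. In the latter case $|\lambda_l|\le1/\sup_Jx\le2/|J|$. So there is one function $E$ with $\int_JE=O(1)$ that bounds $|\lambda_l-(\log x)'|$ for all near $l$ and $|\lambda_l|$ for all far $l$.

Pairs of the same kind contribute at most $2E$ to $G_R$. Suppose that both kinds occur. Integrating the bounds above shows that the least near distance is comparable to a constant multiple of $x$, and that the least far distance is comparable to a constant. The fraction in $G_R$ for a mixed pair is at most the ratio of the smaller of these two distances to the larger. Hence, for some number $C_J$,
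\[
 G_R\lesssim E+e^{-c|\log x-C_J|}\,|(\log x)'| .
\]
Since $x$ has at most two monotone pieces, the integral over $J$ is $O(1/c)$.
\end{proof}

For a living frame $w=(a,b)$ and $\Lambda\ge2$, we measure how far the nearby motion is from a translation combined with a dilation by
\[
 \omega_\Lambda(w,t)=\min_{\lambda\in\RE}\ \max_{l:\,|l-a|\le\Lambda\rho}\ \frac{|(l-a)'-\lambda(l-a)|}{\max(\rho,|l-a|)} .
\]

\begin{lemma}\label{lem:motion}
$\displaystyle\int\sum_{w\text{ alive at }t}\omega_\Lambda(w,t)\,dt=O(N^2\log\Lambda)$.
\end{lemma}

\begin{proof}
Put $c=1/(4\log_2\Lambda)$. Fix a time that is not a breakpoint, and let the living frame $w$ charge $(m,i)$. Write $x=r_i(m)\le2\rho$. Let $\Theta_m=\sum_{l\ne m}|(P_l/|P_l|)'|$ be the total angular speed seen from $m$. An affine piece turns through an angle of at most $\pi$, so $\int\Theta_m=O(N)$.

Let $\lambda$ be a median of $\lambda_l$ over the heavy set of $w$. We have $|P_l'-\lambda P_l|\le|P_l|(\Theta_m+|\lambda_l-\lambda|)$. Also $l-a=P_l-P_a$, where $P_m=0$ and $|P_a|\le4\rho/3$. Hence there is an $f\ne m$ with $|P_f|\le(\Lambda+2)\rho$ such that
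\[
 \omega_\Lambda(w)\lesssim\Theta_m+\min(1,|P_f|/\rho)\,|\lambda_f-\lambda| .
\]
Suppose that $\lambda_f\ne\lambda$. At least half of the heavy set, and so at least $2^{i-1}$ trajectories $l$, satisfy $|\lambda_f-\lambda_l|\ge|\lambda_f-\lambda|$. Call these \emph{good}. They differ from $f$ and satisfy $\rho/3\le|P_l|\le5\rho/3$.

Let $R_{m,i}$ contain each trajectory other than $m$ independently with probability $2^{-i-2}$. This distribution does not depend on time. Consider three events:
\begin{itemize}
\item $f$ is sampled;
\item some good $l$ is sampled;
\item no trajectory other than $f$ that is closer to $m$ than $x/6$ is sampled.
\end{itemize}
They concern disjoint sets of trajectories, and the last concerns fewer than $2^{i+1}$. So all three occur with probability $\gtrsim2^{-i}$.

When they do, the least sampled distance is at least $\min(x/6,|P_f|)$. If $|P_f|\ge x/6$, the weight of the pair $(f,l)$ in $G_{R_{m,i}}$ is $\gtrsim(x/\rho)^{2c}\Lambda^{-c}\gtrsim(x/\rho)^{1/2}$. Otherwise it is $\gtrsim(|P_f|/\rho)^c\gtrsim|P_f|/\rho$. In all cases, including $\lambda_f=\lambda$,
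\[
 (x/\rho)^{1/2}\,\omega_\Lambda(w)\lesssim\Theta_m+2^i\,\mathbb E[G_{R_{m,i}}].
\]
By Lemma~\ref{lem:charge}, $\sum_w\omega_\Lambda(w)\lesssim\sum_m\bigl(\Theta_m+\sum_i\mathbb E[G_{R_{m,i}}]\bigr)$. By Lemma~\ref{lem:view}, the $i$th term of the inner sum has integral $O(2^{-i}N\log\Lambda)$. Summing over $i$ and $m$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:frames}
A set of $N$ trajectories has $O(N^2)$ frames.
\end{lemma}

\begin{proof}
Write $\omega=\omega_{K+1}(w,t)$, and let $\lambda$ attain the minimum in its definition. Taking $l=b$ gives $|\rho'/\rho-\lambda|\le\omega$. Hence $|y_l'|\le2(K+1)\omega$ whenever $|y_l|\le K+1$. So every frame that dies satisfies
\begin{equation}\label{eq:death}
 \int_I\omega_{K+1}(w,t)\,dt\gtrsim1 .
\end{equation}
By Lemma~\ref{lem:motion}, $O(N^2)$ frames die. By Lemmas~\ref{lem:net} and~\ref{lem:charge}, only $O(N)$ never die.
\end{proof}

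\subsection{The Number of Representatives}

For $0<\eta\le1/2$, say that a frame $u$ \emph{sees} a frame $w$ if both ends of $w$ are in the crowd of $u$, and $\rho_w\ge\eta\rho_u$ at some time when both are alive.

\begin{lemma}\label{lem:see}
There are $O(N^2\log^2(1/\eta))$ pairs $(u,w)$ such that $u$ sees $w$.
\end{lemma}

\begin{proof}
For each such pair, extend the time in the definition to a maximal interval $I_{uw}$ on which both frames are alive and $\rho_w\ge\eta\rho_u/2$. On this interval $\rho_w\lesssim\rho_u$, and $w$ lies within $O(\rho_u)$ of $u$. By sparsity, for fixed $w$ each time lies in $O(\log(1/\eta))$ of these intervals. So there are $O(N^2\log(1/\eta))$ pairs for which $I_{uw}$ reaches either end of the life of $w$, finite or infinite.

For each other pair, either $\log(\rho_w/\rho_u)$ changes by at least $\log2$ on $I_{uw}$, or $I_{uw}$ is the whole life of $u$ and $u$ dies. Take $\Lambda=C/\eta$ for a large constant $C$. Write $\omega=\omega_\Lambda(w,t)$, and let $\lambda$ attain it. Let $a$ be the origin of $u$. Subtracting the inequalities that define $\omega$, for $l$ and for $a$, gives $|(l-a)'-\lambda(l-a)|\lesssim\omega\rho_u$ for all $l$ within $(K+1)\rho_u$ of $a$. Therefore
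\[
 \omega_{K+1}(u,t)\lesssim\omega\qquad\text{and}\qquad|(\log(\rho_w/\rho_u))'|\lesssim\omega .
\]
In both cases $\int_{I_{uw}}\omega_\Lambda(w,t)\,dt\gtrsim1$, using \eqref{eq:death} in the second. Now sum over the pairs and apply Lemma~\ref{lem:motion}.
\end{proof}

\begin{lemma}\label{lem:anchor}
Each anchor belongs to the crowds of $O(N)$ frames.
\end{lemma}

\begin{proof}
Let $e$ be the anchor and put $x=t-e_1$. By \eqref{eq:death}, and since $O(N)$ frames never die, it suffices to show that $\omega_{K+1}$ has total integral $O(N)$ over the frames whose crowds contain $e$.

Consider one such frame at time $t$. If all trajectories within $(K+1)\rho$ of its origin are at rest, then $\omega_{K+1}=0$. Otherwise one of them has first coordinate $t$, and so $|x|\lesssim\rho$.

On each of the $O(N)$ affine pieces $j$ of the trajectories, write the position relative to $e$ as $P=p_j+xv_j$. Then $P'-P/x=-p_j/x$. The pieces that currently enter the definition of $\omega_{K+1}$ have $|p_j|\lesssim\rho$. Trying $\lambda=0$ and $\lambda=1/x$ gives
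\[
 \omega_{K+1}\lesssim\frac1\rho\min\Bigl(1,\ \max_{|p_j|\lesssim\rho}\frac{|p_j|}{|x|}\Bigr)\le\frac1\rho\sum_{|p_j|\lesssim\rho}\Bigl(\frac{|p_j|}{|x|}\Bigr)^{1/2}.
\]
For each integer $s$, at any time $O(1)$ of these frames have $\rho\in[2^s,2^{s+1})$. Integrating over $|x|\lesssim2^s$ bounds the total by a constant times
\[
 \sum_j\ \sum_{s:\,2^s\gtrsim|p_j|}(|p_j|/2^s)^{1/2}=O(N).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:reps}
$\sum_{u,J}k(u,J)=O(N^2\log^2(1/\eps))$.
\end{lemma}

\begin{proof}
Each frame has $O(1)$ intervals $J$. By Lemma~\ref{lem:anchor}, the segments that are not free contribute $O(N^2)$.

Let $k_0$ be the number of free representatives for $(u,J)$. Their normalized runners are bounded, affine, and $\eps$-separated, so $k_0=O(\eps^{-2d})$. For $\eta_0\le\eps/2$, any two of them are within $\eta_0$ of each other only on a set of values of $\tau$ of measure at most $4\eta_0/\eps$. Take $\eta_0$ to be a small constant times $\eps^{4d+1}$. Then at some interior time of $J$, all $k_0$ runners are at least $\eta_0\hat\rho$ apart.

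At that time, order the runners greedily, each farthest from its predecessors. Pair each runner after the first with its nearest predecessor. For any $x$, the later members of the pairs of length at least $x$ are $x$-separated. So only $O(1)$ pairs are longer than $\rho_u/2$, and any one frame $\frac15$-matches only $O(1)$ pairs.

Each pair of length at most $\rho_u/2$ is $\frac15$-matched by a living frame $w$. The ends of $w$ are within $\rho_u/5$ of runners of $S_u$, so they are in the crowd of $u$. Thus $u$ sees $w$, for some fixed $\eta\approx\eta_0$. It follows that $k_0$ is at most a constant times one plus the number of frames that $u$ sees. Lemmas~\ref{lem:frames} and~\ref{lem:see} finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:points}]
Use one stationary trajectory per point, with no extra coordinate. No frame dies, so by Lemma~\ref{lem:charge} the structure of Lemma~\ref{lem:locate} has size $O(n)$. The representatives of a frame are a maximal $\eps\rho$-separated set of the points with $|y_l|\le K-2$. With $\eta\approx\eps$, each frame is seen by $O(\log(1/\eps))$ frames. The greedy argument above therefore gives $O(n\log(1/\eps))$ representatives in total.

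In Lemma~\ref{lem:local}, the functions $|\hat y|^2-F_s$ are now affine. So Lemma~\ref{lem:env} applies directly and gives storage $\min\{\eps^{-d/2},k\eps^{-\alpha_d}\}\log^{O(1)}(1/\eps)$. In place of Lemma~\ref{lem:exact}, use Clarkson's exact structure for points, which has size $O(k^{\lceil d/2\rceil+\nu})$ and query time $O(\log k)$ \cite{Cla88}.
\end{proof}

\section{Conclusions and Future Work}

Segment queries can be answered in $O(\log(n/\eps))$ time with storage that is quadratic in $n$, independent of the spread, and smaller than $n^2/\eps^{d/2}$ by a power of $1/\eps$. The optimal exponent remains open, even for points. Our exponent is $d/2-\sqrt{d/2}+O(1)$ in general and arbitrarily close to $1$ in $\RE^3$. The appendix shows that polyhedral AVDs cannot have exponent below $d/2-2\sqrt d$. It would be interesting to attain our bound with a single such AVD, to find the right coefficient of $\sqrt d$, and to construct the structure in time close to its size.

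\appendix
\section{Lower Bound}\label{sec:lower}

A \emph{polyhedral AVD} is a cover of space by convex polyhedra with $O(1)$ facets each. Every cell stores one segment, which must be an $\eps$-ANN of all points of the cell. The quadratic lower bound of \cite{Har01,AM21} uses crossing segments to cut convex cells short. We combine that idea with a product of spheres to obtain a dependence on $\eps$.

\begin{theorem}
Let $d\ge6$ and $J=\lfloor\sqrt{d-2}\rfloor$. For $n\ge C\eps^{-(J-1)/2}$, with $C$ a large constant, there is a set of $n$ disjoint segments in $\RE^d$ for which every polyhedral AVD has $\Omega(n^2/\eps^{(J-1)^2/2})$ cells. The exponent is at least $d/2-2\sqrt d$.
\end{theorem}

\begin{proof}
We work in a subspace with coordinates $(t,t',x_1,\dots,x_J)$, where $t,t'\in\RE$ and each block $x_j$ lies in $\RE^J$. Let $U$ be a maximal $\sqrt\eps$-separated set of unit vectors in $\RE^J$, so that $|U|\approx\eps^{-(J-1)/2}$.

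For $1\le b\le\lfloor n/(2J|U|)\rfloor$, \emph{bundle} $b$ has one long segment for each $j\le J$ and $u\in U$. This segment is parallel to the $t$-axis, and has $t'=10b$, $x_j=u$, and all other blocks zero. For $1\le i\le\lfloor n/2\rfloor$, \emph{crossbar} $i$ is a long segment parallel to the $t'$-axis, with $t=10i$ and all blocks zero. Any remaining segments are placed far away.

Put $\lambda=1/(10\sqrt J)$. For each $i$, $b$, and $(u_1,\dots,u_J)\in U^J$, define the \emph{test point} $(10i+5,10b,\lambda u_1,\dots,\lambda u_J)$. There are $\Omega(n^2|U|^{J-1})$ test points, so it suffices to show that a cell contains $O(1)$ of them.

Every $\eps$-ANN of a test point belongs to its own bundle, so the test points in one cell share the same $b$. They also share the same $i$. Otherwise, by convexity, the cell would contain a point within $1/10$ of a crossbar and at least $9/10$ from its stored segment.

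Intersect the cell with the flat given by these values of $t$ and $t'$, and with the cube $[-1,1]^{J^2}$. The result is a polytope $P$ with $O(1)$ vertices. By symmetry, suppose that the stored segment has $x_1=u^*$. Comparing squared distances gives $\ip{x_j}{u}\le\ip{x_1}{u^*}+O(\eps)$ on $P$, for all $j$ and all $u\in U$. Also $\max_{u\in U}\ip{x_j}{u}\ge(1-\eps/2)|x_j|$. So for a constant $C'$, the affine function $H(x)=\ip{x_1}{u^*}+C'\eps$ satisfies $|x_j|\le H(x)$ on $P$ for all $j$.

At a test point, $H\ge\lambda$, and each function $H(x)-\ip{x_j}{u_j}$ is at most $C'\eps$. These functions are nonnegative on $P$. Write the test point as a convex combination of the vertices of $P$. Some vertex $v$ has both weight $\Omega(1)$ and $H(v)=\Omega(1)$. Then $H(v)-\ip{v_j}{u_j}=O(\eps)$ for all $j$, and so $|u_j-v_j/H(v)|=O(\sqrt\eps)$. Since $U$ is $\sqrt\eps$-separated, each vertex accounts for $O(1)$ test points.

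Finally, $(J-1)^2/2\ge(\sqrt{d-2}-2)^2/2\ge d/2-2\sqrt d$.
\end{proof}

\end{document}
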